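\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{An asymptotic classification of the regular polytopes of the symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Up to isomorphism and duality, the number $c_\kappa$ of abstract regular polytopes of rank $n-\kappa$ with automorphism group $S_n$ is independent of $n\ge2\kappa+3$. Its known values are $1,1,7,9,35,48,135$. We prove that
\[c_\kappa\sim\frac{\kappa^{-7/4}}{32\sqrt\pi}\Big(\frac\kappa e\Big)^{\kappa/4}\exp\Big(\frac52\sqrt\kappa+\kappa^{1/4}-\frac{11}8\Big),\]
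and that one explicit construction produces almost all of these polytopes. More generally, we give an asymptotic formula, uniform in $r$, for the number of regular polytopes of rank $r$ for $S_n$. We also show that almost all regular polytopes for $S_n$ or $A_n$ have rank three.
\end{abstract}
\maketitle

\noindent\textbf{Math Subj. Class:} 52B11, 20B30, 05A16.

\section{Introduction}
Abstract regular polytopes correspond to string C-groups, so finding the polytopes with a given automorphism group is a problem about generating sets of involutions. For the symmetric groups it was first solved in the highest ranks. Whiston's theorem~\cite{Whi} bounds the rank for $S_n$ by $n-1$. Fernandes and Leemans~\cite{FL} classified ranks $n-1$ and $n-2$. Fernandes, Leemans and Mixer~\cite{FLM} classified ranks $n-3$ and $n-4$, and conjectured similar results for rank $n-\kappa$.

Cameron, Fernandes and Leemans~\cite{CFL} then proved that the number $c_\kappa$ of polytopes of rank $n-\kappa$, up to isomorphism and duality, is constant for $n\ge2\kappa+3$. With computer enumeration this gives $1,1,7,9,35,48,135$ for $\kappa\le7$. Their theorem does not say how large $c_\kappa$ is in general, or what the polytopes look like. Problem~1 of Leemans's survey~\cite{Lee} asks for the enumeration in every rank; a first step in rank three was taken in~\cite{KL}.

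In this article we solve that problem asymptotically. Let $N(n,r)$ be the number of isomorphism classes of string C-groups of rank $r\ge 3$ for $S_n$, duals not being identified. Put $\iota(n)=|\mathrm{Hom}(C_2,S_n)|$ and $\vartheta(n)=|\mathrm{Hom}(C_2^2,S_n)|$. By M\"uller's formula~\cite{Mul},
\begin{equation}\label{P}
P(n):=\frac{\iota(n)\vartheta(n)}{n!}\sim\frac1{4\sqrt{\pi n}}\Big(\frac ne\Big)^{n/4}\exp\Big(\frac52\sqrt n+n^{1/4}-\frac{11}8\Big).
\end{equation}

\begin{theorem}\label{A}
There are positive rationals $C_r$ and integers $\chi_r\le5$ such that, as $\kappa=n-r\to\infty$,
\[N(n,r)=(C_r+o(1))\,\kappa^{-\chi_r/4}P(\kappa)\qquad\text{uniformly in }r\ge3.\]
We have $(C_3,\chi_3)=(\frac78,-3)$, and there is $r_0$ such that $(C_r,\chi_r)=(\frac14,5)$ for all $r\ge r_0$. Moreover $c_\kappa\sim\frac18\kappa^{-5/4}P(\kappa)$.
\end{theorem}

The formula comes from a classification. Take a set $\Pi$ of $\kappa-7$ points and one further point $o$. Choose commuting permutations $\rho_0,\rho_2$ of $\Pi$ and a permutation $\rho_1$ of $\Pi\cup\{o\}$, all with square $1$. Attach at $o$ the path of Figure~\ref{fig}, in which a $j$-edge is a transposition of $\rho_j$. Call the resulting permutations of $\kappa+r$ points \emph{standard} if $\rho_0,\rho_1,\rho_2$ are all even.

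\begin{figure}[h]
\[\xymatrix@C=1.15pc{o\ar@{-}[r]^0&z\ar@{-}[r]^1&y\ar@{-}[r]^2&x\ar@{-}[r]^3&x'\ar@{-}[r]^2&y'\ar@{-}[r]^1&z'\ar@{-}[r]^0&t_0\ar@{-}[r]^1&t_1\ar@{-}[r]^2&t_2\ar@{-}[r]^3&t_3\ar@{.}[r]&t_{r-2}\ar@{-}[r]^{r-1}&t_{r-1}}\]
\caption{The path carried by almost every polytope of high rank}\label{fig}
\end{figure}

\begin{theorem}\label{B}
Let $r\ge r_0$ and $\kappa=n-r\to\infty$. All but a proportion $o(1)$ of the string C-groups of rank $r$ for $S_n$ are standard or dual to a standard one. Conversely, all but a proportion $o(1)$ of the standard choices give string C-groups for $S_n$.
\end{theorem}

\begin{theorem}\label{C}
The numbers of regular polytopes of all ranks with automorphism group $S_n$ and $A_n$ are asymptotic to $\frac78P(n)$ and $\frac18P(n)$ respectively. In both cases almost all have rank three.
\end{theorem}

We do not compute $r_0$, nor $C_r$ and $\chi_r$ for $3<r<r_0$; they are defined by a finite list of graphs in Section~\ref{IP}. The convergence is slow, and the formula is not a useful approximation for $\kappa\le7$.

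The case $r=3$ is close to known results on free products of finite groups~\cite{Mul,MSP}, combined with the criterion of Conder and Oliveros~\cite{CO}; see~\cite{CT} for orientably-regular maps. Without the intersection property one is counting actions of a right-angled Coxeter group, whose factorial growth rate is studied in~\cite{BPR}. The main task here is to show that the intersection property confines almost every example to three consecutive generators, apart from boundedly many points and a path of transpositions. Our probabilistic arguments follow the pattern of Dixon's theorem~\cite{Dix}. The classification of finite simple groups enters through~\cite{Mar,PS}.

Section~\ref{prelim} fixes notation, and Section~\ref{runs} removes long paths of transpositions. Sections~\ref{trees} and~\ref{rem} develop the counting tools. In Section~\ref{core} we find a large alternating group inside a parabolic subgroup of rank three, and in Section~\ref{bound} we bound what remains. Section~\ref{IP} determines the dominant configurations and proves the theorems.

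\section{Preliminaries}\label{prelim}
\subsection{String C-groups}
An \emph{$r$-string} is a finite set $X$ with permutations $\rho_0,\dots,\rho_{r-1}$, possibly trivial, such that $\rho_i^2=1$ and $\rho_i\rho_j=\rho_j\rho_i$ for $|i-j|>1$. We put $\rho_i=1$ for all other $i\in\mathbb Z$. We view a string as a graph with an $i$-edge for each transposition of $\rho_i$; for string C-groups this is the CPR graph~\cite{Pel}. The groups $G$, $G_{\le j}$, $G_{\ge k}$, $G_{[k,j]}$ are generated by the $\rho_i$ in the indicated ranges, and $H_i=G_{[i-1,i+1]}$. The \emph{dual} reverses the order of the generators.

By induction from \cite[2E16]{MS}, a string with nontrivial generators is a string C-group if and only if
\begin{equation}\label{ip}
G_{\le j}\cap G_{\ge k}=G_{[k,j]}\qquad\text{whenever }k\le j+1.
\end{equation}
For $n\ge7$, two string C-groups for $S_n$ or $A_n$ are isomorphic exactly when their strings on $n$ points are. These strings have no nontrivial automorphisms, and consecutive generators do not commute.

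We often use the following remark. A permutation centralizing $\Alt(B)$ with $|B|\ge4$, or $\Sym(B)$ with $|B|\ge3$, fixes $B$ pointwise.

\subsection{Estimates}
Throughout, $n$ is large and $\kappa=n-r$. The letters $C,c$ denote positive constants which may change from line to line, and logarithms are to base $2$. We have $\sqrt k\le\iota(k)/\iota(k-1)\le\sqrt k+1$ by~\cite{CHM}. By~\cite{Mul},
\[\iota(n)\sim2^{-1/2}(n/e)^{n/2}e^{\sqrt n-1/4},\qquad\vartheta(n)\sim\tfrac12(n/e)^{3n/4}e^{3\sqrt n/2+n^{1/4}-9/8}.\]
Hence $P(n)/P(n-1)\sim n^{1/4}$ and, for $p\le n$,
\begin{equation}\label{ratios}
\frac{\vartheta(p)}{\vartheta(n)}\le C\Big(\frac{p!}{n!}\Big)^{3/4},\qquad \frac{P(p)}{P(n)}\le C\Big(\frac{p!}{n!}\Big)^{1/4},\qquad P(n)\le C^rn^{r/4}P(\kappa).
\end{equation}

\subsection{Permutation groups}
A \emph{giant} is an alternating or symmetric group in its natural action. We use three results.
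\begin{itemize}
\item A primitive group of degree $k$ which is not a giant has order less than $50k^{\sqrt k}$ \cite{Mar}.
\item The group $S_k$ has $k^{O(\log k)}$ conjugacy classes of primitive subgroups \cite{PS}.
\item A cyclic subgroup of index $J$ in a finite group contains a normal subgroup of that group of index at most $J^2$ \cite{Luc}.
\end{itemize}
Fix a small absolute constant $0<\eta\le1/10$. How small is decided in Proposition~\ref{bounded}.

\begin{lemma}\label{types}
Let $K\le\Sym(X)$ with $|X|=n$, and let $O$ be an orbit with $|O|>1$. Then $O$ has one of the following types.
\begin{enumerate}
\item It has a system of blocks of size $k$, where $2\le k\le n^{1-\eta}$ and possibly $k=|O|$.
\item $K^O\le L\wr S_t$, where $L$ is primitive of degree $k=|O|/t>n^{1-\eta}$ and is not a giant.
\item It has a system of blocks $B$ with $|B|>n^{1-\eta}$ and $\Alt(B)\le K$.
\item $|O|>n^{1-\eta}$, and some other orbit maps equivariantly onto $O$.
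\end{enumerate}
\end{lemma}
\begin{proof}
Take $t$ blocks of the least possible size $k>1$. Outside types (1) and (2), the group induced on a block is a giant and $t<n^\eta$. As $t!<k!/2$, the kernel on the set of blocks also induces a giant on each block. Its derived group $A$ is a subdirect product of copies of $A_k$, hence a product of diagonal subgroups. Points with equal stabilizers in $A$ form blocks of size at most $t$. So the diagonals have length one, $A=A_k^t$, and every nontrivial normal subgroup of $K^O$ contains $A$.

If the pointwise stabilizer of $X\setminus O$ is nontrivial, we have type (3). Otherwise the kernel of $K$ on some other orbit $O'$ acts trivially on $O$. Indeed, if not, an iterated commutator of these kernels would be trivial and would yet cover $A$.

Replace $O'$ by a smallest quotient with this property, and let $M$ be the kernel of $K^{O'}$ on a system of minimal blocks. The image of $M$ in $K^O$ contains $A$. By the order bound, $M$ induces a giant on each block. Thus $M'$ is a product of diagonal subgroups and is minimal normal, so it maps isomorphically onto $A$. For $y\in O'$, the image of $M'_y$ is $A_{k-1}\times A_k^{t-1}$, which fixes exactly one point of $O$. Then $K_y$ fixes that point, giving type (4).
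\end{proof}

\section{Runs of transpositions}\label{runs}
A \emph{run} is a maximal sequence of at least two consecutive generators which are transpositions. Part (3) below is a form of the rank and degree extension of~\cite{CFL}, valid in every rank.

\begin{lemma}\label{run}
Consider string C-groups for symmetric groups.
\begin{enumerate}
\item If $[k,j]$ contains two indices of a run, then $G_{[k,j]}$ contains the symmetric group on its orbit containing their supports.
\item There is at most one run.
\item For $\ell\ge3$, lengthening the run is a bijection from those of degree $n$ and rank $r$ with a run of length $\ell$ to those of degree $n+1$ and rank $r+1$ with a run of length $\ell+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The transpositions in $G_{[k,j]}$ define an invariant equivalence relation. Every generator commutes with one of two consecutive transpositions, so it preserves the class containing their supports.

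(2) Suppose a second run starts at $\rho_j$. By (1), $G_{\le j-1}\ge\Sym(U)$ for an orbit $U$ with $|U|\ge3$, and $G_{\ge j+1}$ fixes $U$ pointwise. So $\rho_j$ moves some $p\in U$. The group $G_{\le j-2}$ centralizes $\langle\rho_j,\rho_{j+1}\rangle$ and hence fixes $p$. Thus $p\rho_{j-1}\ne p$, and by (1) the transposition $(p\ p\rho_{j-1})$ lies in $G_{\le j-1}\cap G_{\ge j-1}=\langle\rho_{j-1}\rangle$. This contradicts maximality of the run.

(3) Write the run as $\rho_j=(p_{j-1}\ p_j)$ for $a\le j\le b$. The group $G_{\le a-1}$ fixes $p_a,\dots,p_b$, and dually. So $X$ is the disjoint union of $U=p_{a-1}G_{\le a-1}$, the points $p_a,\dots,p_{b-1}$, and $U'=p_bG_{\ge b+1}$, and these two groups are supported on $U$ and $U'$. Changing the length of the middle path gives a string generating the symmetric group.

For $k\le a$ we have $G_{\ge k}=E_k\times\Sym(X\setminus U_k)$, where $U_k=U\setminus p_{a-1}G_{[k,a-1]}$ and $E_k$ is the group induced on $U_k$. Hence \eqref{ip} for $j<a$ is independent of the length, and dually so is \eqref{ip} for $k>b$. If $j\ge a$ and $k\le b$, both sides of \eqref{ip} equal the product of $E_k$, its dual analogue for $j$, and the symmetric group on the orbit between them. Here $E_k=1$ for $k\ge a$.
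\end{proof}

Call a string C-group for $S_n$ or $A_n$ \emph{reduced} if it has no run longer than three. Let $N_1(n,r)$ count the reduced ones for $S_n$ with a run of length three, and $N_0(n,r)$ the other reduced ones for $S_n$. Then
\begin{equation}\label{red}
N(n,r)=N_0(n,r)+\sum_{\ell\ge0}N_1(n-\ell,r-\ell).
\end{equation}

\section{Orbit trees}\label{trees}
Consider a transitive $r$-string on $N$ points. A \emph{node} of \emph{level} $j\in\mathbb Z$ is an orbit of $G_{\le j}$, taken together with $j$ and the action of the $\rho_t$ for $t\le j$. Its \emph{children} are the nodes of level $j-1$ inside it. We write $w\preceq u$ if $w$ is $u$ or a descendant of $u$.

Let $d(u)$ and $h(u)$ be the numbers of children and grandchildren of $u$. We say that $u$ performs $d(u)-1$ \emph{merges}, so the nodes $w\preceq u$ perform $|u|-1$ merges in all. If $d(u)>1$, then $u$ and its level are \emph{branching}.

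If $u$ has level $j$, then $\rho_j$ permutes its grandchildren by isomorphisms. Form a graph on the children, with one edge for each pair of grandchildren interchanged by $\rho_j$. This graph is connected, so its cycle rank $z(u)$ satisfies
\[0\le z(u)\le e(u)+1,\qquad\text{where }e(u):=h(u)/2-d(u).\]
Put $z^-(u)=\max(z(u)-1,0)$ and $\sigma(u)=|u|/4-d(u)/2$.

\begin{lemma}\label{ineq}
Let $\U$ be a finite set of nodes, and let $\W$ consist of their children and grandchildren. Then
\[4\sum_{u\in\U}e(u)\le\sum_{w\in\W}(d(w)-1).\]
In particular $\sum z^-(w)\le N/4$. Moreover, for every node $u$,
\[\sum_{w\preceq u}z^-(w)\le\sigma(u)+1,\qquad\sum_{w\not\preceq u}z^-(w)\le N/4-\sigma(u).\]
\end{lemma}
\begin{proof}
We have $4e(u)=\sum(2d(v)-4)$, summed over the children $v$ of $u$. If $v\notin\U$, write
\[2d(v)-4=(h(v)-1)-1-(2e(v)+2).\]
Here $2e(v)+2\ge0$, and $h(v)-1$ counts the merges of $v$ and its children. If $v\in\U$, use $2d(v)-4\le(d(v)-1)-1+d(v)$. No merge is counted twice. There is one term $-1$ for every child of a member of $\U$, and these absorb the extra terms $d(v)$. This proves the first inequality.

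For the sum over $w\preceq u$, regard $u$ as a string by itself, and add its parent in that string to the nodes with $z\ge1$. This parent has $e=d(u)/2-1$. For the other sum, take $\U=\{w\not\preceq u:z(w)\ge1\}$. In the calculation above, the nodes $w\preceq u$ then contribute at most $2d(u)$, and the other nodes at most $N-|u|$.
\end{proof}

A node with $z\ge1$ has a branching child, so also $\sum z(w)=O(N)$.

We count strings by describing them: a family whose members can be reconstructed from at most $B$ bits has at most $2^{B+1}$ members. Given a base point, let $w_j$ be its node of level $j$, and let $\Lambda_j=w_j\setminus w_{j-1}$ be the $j$th \emph{layer}.

\begin{lemma}\label{code}
A transitive string with a base point can be described by
\[O(N+r)+\sum_{j:\ \Lambda_j=\emptyset,\ \rho_{j+2}\ne1}\log|w_j|\]
bits, together with a perfect matching on $2z(u)$ known objects for certain nodes $u$. When the matching at $u$ is needed, the children of $u$ and a set of edges connecting them are already known.
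\end{lemma}
\begin{proof}
We define a procedure $E_j$ which, given a node of level $j-1$, builds its parent $u$. Scan the grandchildren $g$ of $u$ as they appear, skipping those created as copies by this call. Record whether $g\rho_j$ equals $g$, lies in a child not yet built, or neither. In the second case create $g\rho_j$ as a \emph{copy} of $g$, and apply $E_{j-1}$ to it. The third case occurs $2z(u)$ times, and at the end we record how $\rho_j$ matches these grandchildren. In the first and third cases we also record the isomorphism $g\to g\rho_j$, at a cost of $\log|\Aut g|+O(1)$ bits, unless $\rho_j=1$. Applying $E_0,\dots,E_{r-1}$ in turn to the base point rebuilds the string.

Call the nodes built by calls \emph{original}; the others lie inside copies and need no matching. The copies have total size $N-1$. So there are $O(N+r)$ calls and scanned grandchildren, and it remains to bound $\sum\log|\Aut g|$.

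The copies, their children, and the non-branching nodes built from copies have total size $O(N)$. The non-branching $w_j$ give the displayed sum. Let $g$ be branching, and call its children \emph{light} except for one largest child. Since $\Aut g$ is semiregular, its order is at most twice the total size of the light children. Light nodes with size in $[2^k,2^{k+1})$ are pairwise disjoint. Hence the branching nodes contribute $O(\sum_k(k+1)N/2^k)=O(N)$.
\end{proof}

The matching at $u$ costs at most $z^-(u)\log z(u)+O(z(u))$ bits. From now on, unless stated otherwise, the base point makes $(|w_0|,|w_1|,\dots)$ lexicographically maximal.

\begin{lemma}\label{base}
If $\Lambda_j=\emptyset$, then level $j$ is not branching, and its nodes form a system of blocks.
\end{lemma}
\begin{proof}
By maximality, every node isomorphic to $w_{j-1}$ is $\rho_j$-invariant. The $\rho_t$ with $t>j$ permute these nodes. By transitivity they cover $X$.
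\end{proof}

Let $\mu_j$ be the number of merges at level $j$. Call level $j$ \emph{plain} if $\mu_j=|\Lambda_j|=1$. Define the \emph{weight} of the string by
\[\omega=\frac12\sum_j\big(\min(\mu_j,2)+\min(|\Lambda_j|,2)\big).\]
A branching level contributes at least $1$, and at least $3/2$ if it is not plain.

\begin{lemma}\label{count}
At most $C^{N+\nu}N^{(N-\omega)/4+\nu}$ transitive $r$-strings on $N$ points have weight at least $\omega$ and at least $r-\nu$ branching levels.
\end{lemma}
\begin{proof}
Here $r\le N+\nu$. Let $\U=\{u:z(u)>3\}$. The matchings cost at most $O(N)+\sum_\U(e(u)-2)\log N$ bits.

At most $2|\U|$ levels meet $\W$, so at least $\sum\min(\mu_j,2)-4|\U|$ merges occur outside $\W$. Next, $|\Lambda_j|$ merges occur at $w_j$ or inside $\Lambda_j$. They are all outside $\W$ unless $\U$ contains $w_j$, $w_{j+1}$, $w_{j+2}$ or a node inside $\Lambda_j$. So at least $\sum\min(|\Lambda_j|,2)-6|\U|$ merges occur outside $\W$. Averaging these bounds and applying Lemma~\ref{ineq} gives $\sum_\U(e(u)-2)\le(N-\omega)/4$. Now use Lemma~\ref{code}.
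\end{proof}

\begin{lemma}\label{weight}
A reduced string C-group has $b\ge r-1-\log n$ branching levels, and $\omega\ge13b/12-1$.
\end{lemma}
\begin{proof}
By primitivity and Lemma~\ref{base}, all levels branch until $w_j=X$. Then $G_{\ge j+2}$ is semiregular, so it has at most $\log n$ of the generators.

Suppose $j\ge3$ and levels $j-2,j-1,j$ are plain. The union of the non-branching nodes of level $j-1$ with more than one point is $G$-invariant, hence empty. So $\rho_j$ is trivial outside $w_j$. It acts on $w_{j-2}$ as an automorphism fixing the unique singleton child, hence trivially. Thus $\rho_j$ is a transposition. It follows that no six consecutive positive levels are plain.
\end{proof}

\section{Remainders and completions}\label{rem}
A set $\Pi$ is \emph{pure with centre $i$} if it is invariant under $\rho_{i\pm1}$, is fixed pointwise by all $\rho_j$ with $|j-i|\ge2$, and lies in one node of level $i+1$. It comes with a $\rho_i$-invariant set $F\supseteq\Pi$, lying in the same node and fixed pointwise by the same generators. The points of $F\setminus\Pi$ are the \emph{ports}.

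Let $\Pi_1,\dots,\Pi_t$ be disjoint pure sets whose ports lie in $R=X\setminus\bigcup\Pi_\alpha$. The \emph{remainder} is the graph induced on $R$, with the sets of ports marked and with the $i$-edges deleted at ports of centre $i$. A point is a port for at most two centres.

The string is recovered by choosing, for each pure set, a \emph{completion}: commuting permutations $\rho_{i\pm1}$ of $\Pi$ and a permutation $\rho_i$ of $F$, all with square $1$. For $p$ pure points and $f$ ports, with $p+f\le n$, the number of completions divided by $p!$ is
\[I(p,f)=\vartheta(p)\iota(p+f)/p!\le P(p)(\sqrt n+1)^f.\]
So a remainder $R$ arises from at most $|\Aut R|^{-1}\prod I(|\Pi_\alpha|,f_\alpha)$ strings without automorphisms. If we impose a condition on the completions, this bound is multiplied by its probability. The \emph{mass} of a family of remainders is $\sum|\Aut R|^{-1}$.

\begin{lemma}\label{mass}
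Consider transitive $r$-strings with at least $r-\nu$ branching levels. Their remainders with $m$ points, $t$ given centres and $f_1,\dots,f_t\ge1$ ports have mass at most
\[C^{m+\nu}(Cm)^{(m-r)/4+f/2+O(\nu+t)}\Big/\prod f_\alpha!,\qquad\text{where }f=\sum f_\alpha.\]
\end{lemma}
\begin{proof}
Order each set of ports. For a pure set with centre $i$, take $\lceil f_\alpha/2\rceil$ regular orbits of $\langle\rho_{i-1},\rho_{i+1}\rangle$. Join them in a row by $i$-edges, reserving two corners of each for this purpose. Attach the ports in order to the other corners by $i$-edges.

This gives a transitive string on at most $m+2f+2t$ points. The partition of $R$ into nodes is unchanged except at the levels $i-1$ and $i$ for the centres $i$. So at least $r-\nu-3t$ levels still branch. The ordered remainder is recovered from $O(m+t\log m)$ further bits. Now apply Lemma~\ref{count}.
\end{proof}

\begin{lemma}\label{random}
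Choose a uniformly random completion with centre $1$, where $|\Pi|\ge0.99n$ and $|F|\le n$. Put $V=\langle\rho_0,\rho_2\rangle$.
\begin{enumerate}
\item Each of the following numbers is at least $y$ with probability at most $(C\sqrt n/y)^y$: the number of non-regular $V$-orbits on $\Pi$; the number of fixed points of $\rho_1$; and the number of alternating cycles formed by $\rho_1$ and a given involution of $F$.
\item With probability $1-O(e^{-cn})$ the following holds. There is no map from $F$ to a $3$-string on $t$ points, with $2\le t\le n/2$ and fibres of size at most $n/t$, which commutes with $\rho_1$ on $F$ and with $V$ on $\Pi$.
\end{enumerate}
If the number of ports is bounded, then moreover:
\begin{enumerate}\setcounter{enumi}{2}
\item For fixed $Q$ and $A$, with probability $1-O(n^{-A})$ some orbit of $\langle\rho_1,\rho_2\rangle$ in $\Pi$ is a path whose number of points is divisible by $Q$.
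\item The signs of $\rho_0,\rho_1,\rho_2$ are asymptotically uniform and independent.
\end{enumerate}
\end{lemma}
\begin{proof}
We may expose $\rho_1$ one point at a time. When $k$ points remain, the next point is fixed with probability between $1/(\sqrt k+1)$ and $1/\sqrt k$. It has a prescribed partner with probability at most $1/(k-1)$.

(1) In each case the $y$th binomial moment is at most $(C\sqrt n)^y/y!$. For the first two numbers this follows from the estimates for $\vartheta$ and $\iota$. For the third, expose $\rho_1$ along alternating paths; at each step at most one partner closes a cycle.

(2) By (1) we may assume that $V$ has at most $0.26n$ orbits on $\Pi$. By Lemma~\ref{count} applied to the orbits, there are at most $C^tt^{t/4}$ targets. Each admits at most $t^{0.27n}$ maps commuting with $V$. Since $\sqrt{k!}\le\iota(k)\le\sqrt{k!}\,e^{2\sqrt k}$, a given map commutes with $\rho_1$ with probability at most $(n/(t|F|))^{|F|/2}e^{O(\sqrt{nt})}$. The total is at most $\sum_tt^{-0.09n}e^{O(\sqrt{nt})}=O(e^{-cn})$.

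(3) By (1) we may assume that $\rho_2$ has $O(\sqrt n)$ fixed points. Take an unvisited $2$-edge, and expose the alternating path through it for at most $\sqrt n$ steps in each direction. While $o(n)$ points have been visited, a step finds a fixed point of $\rho_1$ with probability at least $1/(2\sqrt n)$. It meets a fixed point of either generator, a port or a visited point with probability $O(n^{-1/2})$. So, with probability bounded below in terms of $Q$, both ends are fixed points of $\rho_1$ and the length is divisible by $Q$. Repeat this $\lfloor n^{1/3}\rfloor$ times.

(4) The numbers of involutions with $j$ transpositions form a unimodal sequence whose terms are all $o(\iota(|F|))$. This deals with $\rho_1$. The exponential generating function of $\vartheta$ is $\exp(x+3x^2/2+x^4/4)$. Weighting by the sign of $\rho_0$, $\rho_2$ or $\rho_0\rho_2$ gives $\exp(x-x^2/2+x^4/4)$. Its coefficients are bounded in absolute value by those of $\exp(x+x^2/2+x^4/4)$, which are $o(\vartheta(p)/p!)$ by~\cite{Mul}.
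\end{proof}

\section{Existence of a core}\label{core}
A \emph{core} of a string C-group of degree $n$ is an orbit $\Omega$ of some $H_i$ with $|\Omega|\ge2n/3$ and $\Alt(\Omega)\le H_i$. By \eqref{ip}, both $i$ and $\Omega$ are unique. Let $F$ be the set of points of $\Omega$ fixed by $\rho_{i\pm2}$, and let $\Pi$ be the union of the $\langle\rho_{i-1},\rho_{i+1}\rangle$-orbits inside $F$. This is a pure set. Its remainder is the \emph{remainder of the core}.

\begin{proposition}\label{dense}
For every $\eps>0$ there is $c>0$ such that, uniformly in $r$, all but $O(e^{-cn}P(\kappa))$ reduced string C-groups of degree $n$ and rank $r$ have a core whose remainder has at most $\eps n$ points.
\end{proposition}
\begin{proof}
We discard families of size $O(e^{-cn}P(\kappa))$, together with their duals.

\emph{Step 1: large nodes.} By Lemmas~\ref{count} and~\ref{weight}, there are at most $C^nn^{(n-13r/12)/4}$ strings to consider, while $P(\kappa)\ge C^{-n}n^{\kappa/4}$. So we may assume that $r=O(n/\log n)$. We may then discard any family described by $\frac n4\log n-C_0n$ bits, for a suitable absolute constant $C_0$.

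Fix a large constant $L$ and put $\U=\{u:z(u)>n/L\}$, so that $|\U|\le L$. The description in Lemma~\ref{code} has length at most
\[O(n)+\frac n4\log\frac nL+\log L\sum_{u\in\U}z^-(u).\]
Hence we may assume that $\sum_\U e(u)\ge n/4-O(n/\log L)$. By Lemma~\ref{ineq}, only $O(n/\log L)$ merges occur outside $\W$.

\emph{Step 2: we may assume that each $u\in\U$ has type (3).} Types refer to Lemma~\ref{types} for $G_{\le j}$, where $j$ is the level of $u$. For each other type we give a description shorter than $\frac n4\log n$ by $cn\log n$ bits.

Suppose $u$ has type (2). When its matching is needed, we can choose canonically $O(\log n)$ words in $\rho_0,\dots,\rho_{j-1}$ generating a group whose orbits on $u$ are the children. Such words exist because a random group element moves any given proper nonempty subset of an orbit with probability at least $1/2$. Specify the wreath product, the images in it of these words and of $\rho_j$, and the image of one point of $u$. The known connecting edges then determine the images of all points. So the matching costs only $o(n)$ bits.

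Next let $u$ be any node of type (1) with $\sigma(u)\ge n/(2L)$, regarded as a string. Replace $\rho_t$ by $1$ whenever neither $t$ nor $t-1$ is a branching level of $u$. This does not change the nodes. Let $\bar u$ be the string now induced on the blocks of size $k$. Each child of $\bar u$ is the image of at most $k$ children of $u$, so $\sigma(\bar u)\le\sigma(u)/k$.

Describe $\bar u$ by Lemma~\ref{code}, starting from the image of the maximal base point of $u$. If the $t$th layer of $\bar u$ is empty and that of $u$ is not, the latter maps onto $\bar w_t$. Such terms therefore total $O(n)$. By Lemma~\ref{base}, the non-branching levels of $u$ form $O(\log n)$ intervals, so there are only $O(\log n)$ other terms. Thus $\bar u$ costs $\sigma(u)k^{-1}\log n+O(n)$ bits.

For each $w\preceq u$ with $z(w)>n^{1/4}$, name the image in $\bar u$ of one point of $w$. This determines the images of all its points, and each partner in its matching then has at most $k$ possibilities. By Lemma~\ref{ineq}, the whole description has length at most
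\[\Big(\frac n4-\sigma(u)+\frac{\sigma(u)}k\Big)\log n+\sigma(u)\log\max(k,n^{1/4})+O(n)\le\Big(\frac n4-\frac\eta2\sigma(u)\Big)\log n+O(n).\]

Finally let $u\in\U$ be the image of another node $u'$ of the same level. If $u'\cong u$, then one of the two matchings is not needed, or is determined by the other and $O(\log n)$ bits. Otherwise the fibres have size between $2$ and $n^\eta$, and $\sigma(u')\ge\sigma(u)\ge z(u)-2$. So the preceding case applies to $u'$.

\emph{Step 3: almost all points are pure.} Let $a(x)$ and $b(x)$ be the least and greatest indices of generators moving a point $x$. The node of level $a(x)$ containing $x$ is branching and has $\{x\}$ as a child. By Step 1 it lies in $\W$ for all but $O(n/\log L)$ points $x$. Then $x$ lies in a member of $\U$ of level at most $a(x)+2$. Dually, all but $O(n/\log L)$ points lie in one of at most $L$ orbits of type (3) of groups $G_{\ge j'}$, with $j'\ge b(x)-2$.

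If $\Alt(B)\le G_{\le j}$, $\Alt(B')\le G_{\ge j'}$ and $j'\ge j-1$, then \eqref{ip} gives $|B\cap B'|\le3$. These intersections contain at most $3L^2n^{2\eta}$ points in all. Call a point \emph{good} if it is none of the exceptions so far.

For good $x$, let $u(x)$ be the lowest member of $\U$ containing it, of level $j$ say. Then $j-2\le a(x)$ and $b(x)\le j$. So the neighbours of $x$ lie in $u(x)$, and adjacent good points have the same $u(x)$. Any neighbour of a good point is moved by at most five generators.

For $u\in\U$ of level $j$, take the union of the $\langle\rho_{j-2},\rho_j\rangle$-orbits consisting of good points $x$ with $u(x)=u$. Its ports are its neighbours outside it. This gives at most $L$ pure sets, of sizes $n_\alpha$ and with $f_\alpha$ ports, whose remainder has $m=O(n/\log L)$ points. We move the sets with $f_\alpha>n_\alpha/8$ into the remainder, which preserves this bound.

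\emph{Step 4: one pure set dominates.} The sizes and centres have polynomially many possibilities. By Lemma~\ref{mass} and \eqref{P}, each possibility gives at most
\[P(\kappa)C^me^{o(n)}\prod_\alpha\Big(\frac{n_\alpha}n\Big)^{n_\alpha/4}\Big(\frac n{f_\alpha}\Big)^{f_\alpha}\le P(\kappa)e^{\eps_Ln}\prod_\alpha\Big(\frac{n_\alpha}n\Big)^{n_\alpha/8}\]
strings, where $\eps_L\to0$ as $L\to\infty$. Here we used $\prod(n_\alpha/f_\alpha)^{f_\alpha}\le(n/f)^f$; the bound is trivial if $m=0$.

Assume, as we may, that $\eps\le0.01$, and take $L$ large. We can then suppose that one pure set, of centre $i$, has at least $(1-\eps/2)n$ points. By Lemma~\ref{random}(2), we can suppose that its node $u$, which has type (3), is a single block. So $\Alt(u)\le G_{\le i+1}$. By Lemma~\ref{random}(1), we can suppose that $0.9n$ of its pure points are moved by both $\rho_{i-1}$ and $\rho_{i+1}$. This property determines $i$.

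Dually, $\Alt(u')\le G_{\ge i-1}$ for an orbit $u'$ of size at least $(1-\eps/2)n$. By \eqref{ip}, $u\cap u'$ is the required core.
\end{proof}

\section{Bounding the remainder}\label{bound}
For a string C-group with a core $\Omega$, we shift the indices so that the centre is $1$. Put
\[H=G_{[0,2]},\quad K=G_{[1,3]},\quad D=G_{[1,2]},\quad V=\langle\rho_0,\rho_2\rangle,\quad\Delta=X\setminus\Omega.\]
Let $R$ be the remainder of the core, with $m$ points and $f$ ports. Its \emph{defect} is $\delta=m-2f$.

The support of $\rho_3$ is $\rho_0$-invariant, and that of $\rho_{-1}$ is $\rho_2$-invariant. So at most half the points of a $V$-orbit in $R$ are ports, and $|\Delta|\le\delta$. Call a $V$-orbit \emph{balanced} if exactly half its points are ports. Up to duality it then consists of $\{x,x\rho_0\}$, moved by $\rho_3$ and fixed by $\rho_{-1}$, together with the $\rho_2$-images of these points. We call these images \emph{right ports}.

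A \emph{cell} is an orbit of $G_{\le0}G_{\ge2}$ made of balanced $V$-orbits. At most $2\delta$ points of $R$ lie outside balanced orbits, so at most $10\delta$ lie outside cells. A cell contains one or two edges of label $3$ (or dually $-1$), and $\rho_1$ permutes the edges with that label. Hence the $1$-edges join the cells into paths and cycles, which we call \emph{strips}. A cell in the interior of a strip has eight points. There are $O(1)$ types of strip of each size, and at most $10\delta$ strips are attached to other points of $R$. Let $k$ be the number of remaining, \emph{free}, strips.

\begin{lemma}\label{defect}
For $m\le n/2$, the reduced string C-groups with a core and given $m,\delta,k$ number at most
\[\Phi=n^{O(1)}P(\kappa)\Big(\frac\delta n\Big)^{\delta/52}\Big(\frac{Cm}\delta\Big)^{C\delta}\Big(\frac{Cm}{k^2}\Big)^k\exp\Big(\frac{m^2}n+\frac m{\sqrt n}\Big),\]
where factors with exponent $0$ equal $1$. In fact $\Phi$ bounds $I(n-m,f)$ times the mass of their remainders.
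\end{lemma}
\begin{proof}
If $G_{\le j}$ is transitive and $j\ge2$, then it contains $\Alt(X)$, so $\rho_{j+2}=1$. Thus $r-O(1)$ levels branch. At most $|\Delta|$ merges occur at levels outside $[-1,2]$. All but $O(1)$ layers lie in $\Delta$, since $G_{\le-2}$ fixes $\Omega$ pointwise and the layers above level $2$ are unions of $H$-orbits. By Lemma~\ref{weight},
\[\delta\ge|\Delta|\ge\omega-O(1)\ge13r/12-O(1).\]

Delete the free strips, and shorten each other strip to at most three cells by deleting interior cells. The result has $O(\delta)$ points and defect $\delta$. If it is nonempty, joining its ports as in Lemma~\ref{mass} gives a transitive string with $r-O(1)$ branching levels. By that lemma, the shortened remainders have mass at most $C^{\delta+1}(\delta+1)^{(\delta-r)/4}$.

The lengths of the attached strips can be restored in $(Cm/\delta)^{C\delta}$ ways. The free strips have mass at most $C^k\binom mk/k!$. Finally, by \eqref{ratios},
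\[I(n-m,f)\le C^rP(\kappa)\,n^{-(\delta-r)/4}\exp(m^2/n+m/\sqrt n).\]
Multiply these bounds and use $\delta-r\ge\delta/13-O(1)$.
\end{proof}

When $\delta$ is much smaller than $m$, we must use the intersection property again. Let $s=|\supp\rho_3|$, and let $Y$ be the union of the $K$-orbits meeting $\supp\rho_3$.

\begin{lemma}\label{Y}
In a string C-group with a core, $|Y|\le Cs(|\Delta|+1)\log(|Y|+|\Delta|+2)$.
\end{lemma}
\begin{proof}
We have $K\cap\Alt(\Omega)\le D$, and $Y\cup\Delta$ is $K$-invariant. So $\langle\rho_1\rho_2\rangle$ has index at most $J=4(|Y|+|\Delta|)^{|\Delta|}$ in $K$. Hence $K$ has a cyclic normal subgroup of index at most $J^2$. That subgroup induces a semiregular group on each orbit $O\subseteq Y$, so $|K^O|\le|Y|J^2$.

Let $\rho_3$ move $s_O$ points of $O$. Choose conjugates of $\rho_3$ successively, each moving a new point of $O$. This gives $|K^O|\ge2^{|O|/s_O}$. Sum the resulting bounds on $|O|$.
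\end{proof}

\begin{lemma}\label{rare}
There are $\eps_1,c>0$, depending only on $\eta$, with the following property. Let $m\le n/100$ and $\delta<\eps_1m$, and suppose that either
\[\text{\rm(a) } m\ge n^{1/2+\eta}\text{ and }k<\eps_1m,\qquad\text{or}\qquad\text{\rm(b) } m\le n^{1/2+\eta}\text{ and }\delta<n^{1/2-3\eta}.\]
Then a random completion of $R$ is a string C-group with core $X\setminus\Delta$ with probability at most $n^{-cm}$.
\end{lemma}
\begin{proof}
By duality we may assume that $s\ge m/5$. There are $s-O(\delta)\ge m/6$ right ports.

(a) Put $y=\eps_1m$. There are $O(y)$ strips. So all but $O(y)$ points of $\supp\rho_3$ lie in regular orbits of $\langle\rho_1,\rho_3\rangle$, which we call \emph{squares}. There are $q=s/4-O(y)$ squares.

Similarly, $O(y)$ orbits of $D$ avoid $F$, and $O(y)$ points of $R$ are fixed by $\rho_2$ or are non-ports fixed by $\rho_1$. The alternating $\{1,2\}$-paths of $R$ between ports extend $\rho_2|_\Pi$ to an involution of $F$. By Lemma~\ref{random}(1), except with probability $n^{-cm}$, the group $D$ has $O(y)$ orbits. Assume this from now on.

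We claim that, among string C-groups, the $K$-set $Y$ has at most
\begin{equation}\label{Ytypes}
C^m(n/q)^q\,n^{q-\eta q/2+O(y)}
\end{equation}
isomorphism types. There are $n^{O(y)}$ choices for $Y$ as a $D$-set and for $\rho_3$ outside the squares. The same bound holds for the $K$-orbits, their types in Lemma~\ref{types}, and the blocks in those of type (1). Indeed, a $D$-invariant partition is determined by its quotient and the images of orbit representatives. Choose one $1$-edge $\{x,x\rho_1\}$ from each square, in at most $\binom nq$ ways. It remains to choose the points $x\rho_3$. Call a square \emph{cheap} if this can be done in at most $2n^{1-\eta}$ ways. We give each orbit the first type that applies.

In type (1), group the squares by the $\langle\rho_1,\rho_3\rangle$-orbit of blocks that they meet. All but the first square of each group are cheap. A block meeting $\supp\rho_3$ contains at least two points of it. So, with $O(y)$ exceptions, a square alone in its group has $x\rho_3$, $x\rho_1\rho_3$ or $x\rho_1$ in the block of $x$. In the first two cases it is cheap. The third occurs $O(y)$ times, as $\rho_1$ fixes at most two blocks in each $D$-orbit of blocks.

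In type (2), specify the wreath products and the three generators in them. This takes $O(n^{1/2+\eta/2}\log n)=o(m)$ bits in all. They are identified with the given $D$-sets using $O(y\log n)$ bits. In type (3), each block meets $\Omega$ in at most three points by \eqref{ip}, so these orbits contain $O(y)$ points.

Treat the orbits of type (4) last, in decreasing order of size; there are at most $n^\eta$ of them. An image of an orbit already treated costs $O(\log^2n)$ bits, plus $O(\log n)$ bits for each of its $D$-orbits. Each other orbit of type (4) is the first of at least two isomorphic orbits.

So at most $q/2+O(y)$ squares need a full choice among $n$ points. This proves \eqref{Ytypes}.

Now fix an isomorphism type. Its support of $\rho_3$ can be identified with that in $R$, respecting $\rho_1$ and $\rho_3$, in at most $m^{q+O(y)}$ ways. Each identification prescribes $j=2q-O(y)$ disjoint pairs of right ports, each joined by an alternating $\{1,2\}$-path of prescribed length. These paths begin and end with $1$-edges and contain no other right ports.

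Splice the interiors of all the paths into the first one, and join the other pairs directly. This changes only $\rho_1|_F$, and it is injective because the lengths are known. So the prescription has probability at most
\[\iota(|F|-2j+2)/\iota(|F|)\le C^mn^{-2q+O(y)}.\]
The total probability is at most $C^mn^{-\eta q/2+O(y)}$, which suffices if $\eps_1$ is small.

(b) By Lemma~\ref{random}(1) we may assume that $\rho_2$ has at most $n^{1/2+\eta}$ fixed points on $\Pi$. Walk from each right port along $\rho_1,\rho_2,\rho_1,\dots$ until a fixed point or a port is reached. These walks lie in $Y$, and each point is on at most two of them. In a string C-group, Lemma~\ref{Y} gives $|Y|\le mn^{1/2-5\eta/2}$. So all but $o(m)$ walks stop within $\ell=n^{1/2-2\eta}$ steps.

Expose the walks in turn for at most $\ell$ steps each, skipping ports already reached, and stopping also at previously visited points. At least $m/13$ of these explorations must stop early. Only $o(n)$ points are exposed in all, so each stops early with conditional probability $O(\ell n^{-1/2+\eta})=O(n^{-\eta})$. The probability is therefore at most $2^m(Cn^{-\eta})^{m/13}$.
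\end{proof}

\begin{proposition}\label{bounded}
There is an absolute constant $M$ such that, uniformly in $r$, all but $O(n^{-3}P(\kappa))$ reduced string C-groups have a core with $m\le M$.
\end{proposition}
\begin{proof}
By Proposition~\ref{dense} we may assume that there is a core with $m\le\eps n$, where $\eps$ is small in terms of $\eps_1$. We always have $\Phi\le n^{O(1)}C^mP(\kappa)$. We bound the count for given $m,\delta,k$, divided by $n^{O(1)}P(\kappa)$.

If $\delta\ge\eps_1m$, we get $C^m(m/n)^{\eps_1m/52}\le(m/n)^{\eps_1m/60}$. If $m\ge n^{1/2+\eta}$ and $k\ge\eps_1m$, the factor $(Cm/k^2)^k$ gives $n^{-cm}$. If $m\le n^{1/2+\eta}$ and $\delta\ge n^{1/2-3\eta}$, we get
\[n^{-\delta/130}\,n^{5C\eta\delta}\,e^{O(\sqrt m)}\le n^{-\delta/300},\]
provided $\eta$ is small in terms of the absolute constant $C$ of Lemma~\ref{defect}. In all other cases Lemma~\ref{rare} gives $n^{-cm}$. Sum over $\delta$, $k$ and $m>M$.
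\end{proof}

\section{The intersection property}\label{IP}
\subsection{Stems}
Let $Y^-$ be the dual analogue of $Y$, defined by $\rho_{-1}$. Put $Z=\Delta\cup Y\cup Y^-$, and let $R^*$ be the union of the $V$-orbits meeting $Z$. Then $R\subseteq Z$, and $X\setminus R^*$ is pure, with the points of $R^*\setminus Z$ as ports. Its remainder, with $\Delta$ marked, is the \emph{stem}. By Lemma~\ref{Y}, only finitely many stems have $m\le M$.

For a stem with $m^*$ points and $f^*$ ports, put $\chi=m^*-2f^*-r$. The set $Y$ is $\rho_2$-invariant and $Y^-$ is $\rho_0$-invariant, so at least half of each $V$-orbit in $R^*$ lies in $Z$. Therefore
\begin{equation}\label{chi}
\chi\ge|R|-r.
\end{equation}

Fix a stem and put $Q=4\cdot m^*!$. Call a completion \emph{generic} if $H\ge\Alt(X\setminus\Delta)$, and each of $\langle\rho_0,\rho_1\rangle$ and $D$ has an orbit outside $R^*$ which is a path whose number of points is divisible by $Q$. Both dihedral groups then act faithfully on $X\setminus Z$. A generic completion has $G\ge\Alt(X)$, and its stem is the given one.

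\begin{lemma}\label{stem}
For large $n$, whether a generic completion is a string C-group depends only on the stem and the signs of $\rho_0,\rho_1,\rho_2$. If it is, call these data \emph{admissible}. The number of string C-groups with a given stem and given signs is
\[\Big(\frac1{8|\Aut(\mathrm{stem})|}+o(1)\Big)\kappa^{-\chi/4}P(\kappa)\]
if the data are admissible, and is $O(n^{-3}P(\kappa))$ otherwise.
\end{lemma}
\begin{proof}
If $k\le0$ and $j\ge2$, then $G_{[k,j]}$ contains the alternating group on its orbit containing $\Omega$. Membership in it is therefore decided by the sign and the restriction to $\Delta$, in a way that depends only on the data. This settles \eqref{ip} for such $k,j$.

Outside $\Delta\cup Y$, the group $G_{\ge1}$ acts as a dihedral group whose rotation has order divisible by $Q$. Hence $\langle(\rho_1\rho_2)^Q\rangle$ is normal in $G_{\ge1}$. The quotient, with its sign character and its action on $\Delta\cup Y$, depends only on the data. The normal subgroup lies in $D$ and meets $G_{\ge2}$ trivially. This settles \eqref{ip} for $k\ge1$, $j\ge2$, and dually for $k\le0$, $j\le1$.

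If all these cases hold, the others reduce to $\langle\rho_0,\rho_1\rangle\cap D=\langle\rho_1\rangle$, which we check as in~\cite{CO}. A common rotation generates a cyclic normal subgroup of $H$. It is trivial on $\Omega$, and so is trivial by faithfulness. Otherwise a larger intersection gives $\rho_1=\tau\tau'$, with $\tau$ central in $D$ and $\tau'$ central in $\langle\rho_0,\rho_1\rangle$. Then $H$ is generated by the commuting dihedral groups $\langle\tau,\rho_0\rangle$ and $\langle\tau',\rho_2\rangle$, which is absurd.

We have $I(p,f^*)\sim\kappa^{-\chi/4}P(\kappa)$, where $p=n-m^*$. By Lemma~\ref{random}(3) and (4), it remains to show that $H\ge\Alt(X\setminus\Delta)$ with probability $1-o(1)$.

Every $H$-orbit in $X\setminus\Delta$ contains a port or a pure point. Some orbit has no pure point with probability $O(n^{-1/2})$. Some orbit has $j$ pure points, where $1\le j\le p/2$, with probability
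\[O\big(P(j)P(p-j)/P(p)\big)\le e^{O(\sqrt j)}\binom pj^{-1/4}.\]
These bounds sum to $o(1)$. Lemma~\ref{random}(2) excludes imprimitivity. Primitive groups other than giants give only $\exp(O(\sqrt n\log n))$ triples up to isomorphism. So $H$ almost always induces a giant on $X\setminus\Delta$. As $\Delta$ is bounded, it then contains $\Alt(X\setminus\Delta)$.
\end{proof}

\subsection{The stems with least $\chi$}
The path of Figure~\ref{fig} is a stem with the single port $o$ and with $\Delta=\{x',y',z',t_0,\dots,t_{r-1}\}$. It has $m^*=r+7$ and $\chi=5$, and it has no nontrivial automorphism.

\begin{proposition}\label{example}
For $r=4$ this stem is admissible with all signs. For $r\ge5$ it is admissible exactly when $\rho_0,\rho_1,\rho_2$ are even.
\end{proposition}
\begin{proof}
By the previous proof we need only check \eqref{ip} for $k\ge1$ and $2\le j\le r-2$.

Let $j=2$ and $g\in H\cap G_{\ge1}$. The group $G_{\ge1}$ acts through $D$ on the union of $\Omega\setminus\{x,y,z\}$ and the set of pairs $\{x,x'\}$, $\{y,y'\}$, $\{z,z'\}$. After multiplying $g$ by an element of $D$, we may assume it acts trivially there. As $g$ preserves $\Omega$, it fixes $x,y,z,x',y',z'$. Now $H$ permutes the pairs $\{z',t_0\}$, $\{y',t_1\}$, $\{x',t_2\}$ and fixes the other $t_i$, so $g=1$. Thus $H\cap G_{\ge1}=D$. The cases $k=2,3$ follow because $D$ is faithful outside $Z$. This finishes the case $r=4$.

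For $r\ge5$ we have $G_{\ge k}=E_k\times\Sym\{t_{k-1},\dots,t_{r-1}\}$, where $E_k$ is the group induced on the other points. For $j\ge4$, both sides of \eqref{ip} equal $E_k\times\Sym\{t_{k-1},\dots,t_j\}$.

Let $j=3$. The group $G_{\le3}$ is a giant on its support and $(t_2\ t_3)\in G_{\ge3}$, so $\rho_0,\rho_1,\rho_2$ must be even. If they are, $G_{\le3}\cap G_{\ge k}$ is the even part of $E_k\times\Sym\{t_{k-1},\dots,t_3\}$. The group $G_{[k,3]}$ projects onto $E_k$. It also contains $\Alt\{t_{k-1},\dots,t_3\}$, since $(\rho_2\rho_3)^4$ is a $3$-cycle on $t_1,t_2,t_3$. So equality holds.
\end{proof}

\begin{proposition}\label{minimal}
An admissible stem with a run of length three has $\chi\ge5$. Equality holds only for the stem of Figure~\ref{fig} and its dual.
\end{proposition}
\begin{proof}
Take a generic completion which is a string C-group, with generators $\rho_{-a},\dots,\rho_b$. By duality, assume that the run has indices at least $3$. For $k\le3$, let $T_k$ be the $G_{\ge k}$-orbit containing its support, and put $T=T_1$. By Lemma~\ref{run}, $\Sym(T_k)\le G_{\ge k}$, so $G_{\le k-2}$ fixes $T_k$ pointwise.

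Add the generators to the run one at a time, first on the right and then on the left. Each strictly enlarges the orbit. Otherwise that orbit would contain the support of the new generator, contrary to \eqref{ip}. Hence
\[\tau:=|T|-(b+1)\ge(|T_1\setminus T_2|-1)+(|T_2\setminus T_3|-1)\ge0,\]
and $G_{\ge0}$ has at least $a+1$ orbits. If $\tau=0$, each step up to $T$ adds one point, and $\rho_1,\dots,\rho_b$ act on $T$ as the transpositions of a path $t_0,\dots,t_b$.

Let $U$ be the $G_{\le2}$-orbit containing $\Omega$. Then $\Alt(U)\le G_{\le2}$, and $G_{\ge4}$ fixes $U$ pointwise. As $D$ is faithful outside $Z\supseteq T$, condition \eqref{ip} gives $|U\cap T|\le2$. Each $D$-orbit in $U\cap T$ contains a point moved by $\rho_3$, and it follows that $T\subseteq R$. Every $G_{\ge0}$-orbit $O$ meets $R\setminus T$. So \eqref{chi} gives
\[\chi\ge1+\tau+W,\qquad W:=\sum_O\big(|O\cap R\setminus T|-1\big),\]
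where all terms of $W$ are nonnegative.

Let $S=U\cap\supp\rho_3$. The set $S\cup S\rho_2$ is a nonempty proper subset of $U$, invariant under $G_{\le0}$ and $\rho_2$, and $S$ is $\rho_1$-invariant. So there is $p\in S$ with $y=p\rho_2\notin S$ and $z=y\rho_1\notin S\cup S\rho_2$. The distinct points $p,y,z$ lie in one $D$-orbit of $U$, hence outside $T$. The points $p,y,p\rho_3$ show that the $G_{\ge0}$-orbit of $y$ contributes at least $2$ to $W$.

\emph{Case 1: $U\cap T\ne\emptyset$.} Some $x\in U\cap T$ has $x'=x\rho_3\notin U$. Its $D$-orbit is not $\rho_0$-invariant. Replacing $x$ by $x\rho_1$ if necessary, we may assume that $\rho_0$ moves $x$. Then $x,x'\in T_1\setminus T_2$. If there is no third such point, then $x\rho_1,x'\rho_1\in T_2\setminus T_3$. So $\tau\ge2$ and $\chi\ge5$.

Suppose $\chi=5$, so that $\tau=W=2$. The points $x\rho_0,x'\rho_0$ are not in $T$, since otherwise $\tau\ge3$. So $T_0$ contributes to $W$. This forces $T_0\cap R\setminus T=\{p,y,p\rho_3\}$ and $p=x\rho_0$. Then $x\rho_2=y\rho_0\ne x$, whence $T_1\setminus T_2=\{x,x\rho_2,x'\}$ and $U\cap T=\{x,x\rho_2\}$. Now $\rho_3$ moves $x\rho_1$ but not $x\rho_2$, so $\rho_1$ fixes all three points. Then $T_2$ is $\rho_1$-invariant, a contradiction.

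\emph{Case 2: $U\cap T=\emptyset$.} The set $UG_{\ge1}$ misses $T$ and is invariant under every generator except $\rho_0$. So some $G_{\ge1}$-orbit $B$ meeting $U$ contains a point outside $U$ moved by $\rho_0$. Let $O$ be the $G_{\ge0}$-orbit containing $B$, and let $S'=\{x\in B\cap U:x\rho_3\notin U\}$.

Suppose $\rho_0$ moves some $x\in S'$. Then $O\cap R\setminus T$ contains the four points of $x\langle\rho_0,\rho_3\rangle$. If $y\notin O$, then $W\ge5$. If $y\in O$, then $y$ is a fifth point and one of $p$, $y\rho_0$ is a sixth. In both cases $\chi\ge6$.

Otherwise follow a path in $B\setminus U$ from some $x'=x\rho_3$, with $x\in S'$, to the first point $z'$ moved by $\rho_0$. Its last edge $\{y',z'\}$ has label $1$. We have $y'\ne x'$, because $S'\rho_3$ is $\rho_1$-invariant. So $x,x',y',z'$ are four points of $O\cap R\setminus T$. Again $W\ge5$ if $y\notin O$, while $W\ge4$ if $y\in O$. Hence $\chi\ge5$.

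Suppose equality holds. Then $\tau=0$ and $O\cap R\setminus T=\{x,y,x',y',z'\}$. So $p=x$ and $z\notin R$, which gives $x,y,z\in\Omega$. The point $z'\rho_0$ lies in $\Delta$ and is none of the five, so it lies in $T$ and equals $t_0$. Thus $O=T_0$. If $a>0$, then $\rho_{-1}$ moves every point of some $G_{\ge1}$-orbit in $T_0\setminus T$. That orbit lies in $R$, so it is $B$, contradicting $z\notin R$. Hence $a=0$ and $\Delta=\{x',y',z'\}\cup T$.

The commuting relations now give all the edges of Figure~\ref{fig} from $z$ onwards, and $x$ is the only point of $\Omega$ moved by $\rho_3$. The $D$-orbit of $x$ is a path $x,y,z,\dots$, and $(x\ x')\in G_{\ge1}$. Put $\theta=\rho_1\rho_2$, so that $\theta^3$ fixes $x'$. If the path had more than three points, $G_{\ge1}$ would contain $(x\ \,x\theta^3)(x\theta\ \,x\theta^4)$. This is a nontrivial element of $\Alt(\Omega)$ supported in $Z$, contradicting \eqref{ip} and faithfulness. So $\rho_2$ fixes $z$. Then $\rho_0$ moves $z$, and the stem is that of Figure~\ref{fig}.
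\end{proof}

\subsection{Proofs of the theorems}
\begin{proof}[Proof of Theorems~\ref{A} and~\ref{B}]
All terms of \eqref{red} have the same $\kappa$. By Proposition~\ref{bounded} and Lemma~\ref{stem}, they are accounted for by a fixed finite list of admissible data, with total error
\[O\Big(P(\kappa)\sum_{n'\ge\kappa}n'^{-3}\Big)=o\big(\kappa^{-5/4}P(\kappa)\big).\]
For each $r\ge4$, Proposition~\ref{example} supplies a term with $\chi=5$. For $r=3$ the stem is empty, $\chi=-3$, and seven of the eight choices of signs give $S_n$. Let $\chi_r$ be the least value of $\chi$ that contributes to $N(n,r)$, and let $C_r$ be the sum of the corresponding coefficients in Lemma~\ref{stem}. This gives the asymptotic formula.

Let $r_0\ge7$ exceed the ranks of all stems in the list. For $r\ge r_0$, only stems with a run of length three contribute. By Propositions~\ref{example} and~\ref{minimal}, the leading terms come from the standard strings and their duals, each with coefficient $1/8$. These two families are disjoint, since their cores have different centres. So $(C_r,\chi_r)=(\frac14,5)$, and taking $r=\kappa+3$ gives $c_\kappa\sim\frac18\kappa^{-5/4}P(\kappa)$. This also proves the first part of Theorem~\ref{B}.

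Almost all standard choices of rank $7$ are generic. So the second part follows from Proposition~\ref{example} and Lemma~\ref{run}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Summed over $r$, the exceptions in Proposition~\ref{bounded} number $o(P(n))$. A stem of rank at least $4$ has $R\ne\emptyset$, so by \eqref{chi} it contributes $O(n^{-1/4}P(n))$. The empty stem contributes $(\frac18+o(1))P(n)$ for each choice of signs, and exactly one choice gives $A_n$. In particular there are $O(P(n))$ reduced string C-groups of degree $n$. By \eqref{red}, the others number $O(\sum_{n'<n}P(n'))=o(P(n))$.
\end{proof}

\end{document}
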